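\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\lx}{\langle \xi\rangle}
\newcommand{\pab}{\partial^\alpha_\beta}
\newcommand{\wab}{w^\alpha_\beta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Vlasov-Maxwell-Boltzmann system with one weight]{A short proof of global existence for the Vlasov-Maxwell-Boltzmann system with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

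\begin{abstract}
Duan, Lei, Yang and Zhao [Comm. Math. Phys. \textbf{351} (2017), 95--153] constructed global classical solutions near a Maxwellian to the Vlasov-Maxwell-Boltzmann system in the whole space for cutoff potentials with $-3<\gamma<-1$. Their proof couples two families of weighted energy estimates with two hierarchies of decay estimates. We prove their theorem, under slightly weaker hypotheses, with one family of weights and one differential inequality. The main point is to attach to each velocity derivative a factor that stops decreasing beyond the moving radius $|v|\sim(1+t)^{3/14}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute plasma of ions and electrons with densities $F_\pm(t,x,v)\geq0$, where $t\geq 0$ and $x,v\in\R^3$. With all physical constants equal to one, the densities and the electromagnetic field $[E,B](t,x)$ obey the Vlasov-Maxwell-Boltzmann system
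\begin{equation}\label{VMB}
\begin{gathered}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\partial_tE-\nabla_x\times B=-\int_{\R^3}v(F_+-F_-)\,dv,\qquad \partial_tB+\nabla_x\times E=0,\\
\nabla_x\cdot E=\int_{\R^3}(F_+-F_-)\,dv,\qquad\nabla_x\cdot B=0.
\end{gathered}
\end{equation}
The collision operator $Q=Q_{gain}-Q_{loss}$ is
\[
Q(F_1,F_2)(v)=\int_{\R^3\times\mathbb S^2}\Phi\,\{F_1(v')F_2(u')-F_1(v)F_2(u)\}\,d\omega du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. We treat soft potentials with Grad's cutoff \cite{Grad}:
\begin{equation}\label{cutoff}
\Phi=|v-u|^\gamma\,{\bf b}(\cos\theta),\qquad -3<\gamma<0,\qquad 0\leq{\bf b}(\cos\theta)\leq C|\cos\theta|,
\end{equation}
where $\cos\theta=\omega\cdot(v-u)/|v-u|$ and, as always, ${\bf b}$ does not vanish almost everywhere. By the symmetry $\omega\mapsto-\omega$ we may take ${\bf b}$ even.

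Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\mu^{1/2}f_\pm$, $f=[f_+,f_-]$, $q_0={\rm diag}(1,-1)$ and $q_1=[1,-1]$. Then \eqref{VMB} becomes
\begin{equation}\label{f}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf-E\cdot v\mu^{1/2}q_1+Lf=G:=\cF f+\Gamma(f,f),\\
\partial_tE-\nabla_x\times B=-\int_{\R^3}v\mu^{1/2}(f_+-f_-)\,dv,\qquad\partial_tB+\nabla_x\times E=0,
\end{gathered}
\end{equation}
with the constraints
\begin{equation}\label{gauss}
\nabla_x\cdot E=\int_{\R^3}\mu^{1/2}(f_+-f_-)\,dv,\qquad\nabla_x\cdot B=0.
\end{equation}
The operators $L$ and $\Gamma$ are recalled in Section 2, and
\[
\cF g=q_0\left\{\tfrac12E\cdot v\,g-(E+v\times B)\cdot\nabla_vg\right\}.
\]

\begin{theorem}\label{main}
Assume \eqref{cutoff}, and let $\frac12\leq\varrho<\frac32$ and $q>0$. Let $N$ be an integer with $N\geq9$ if $\varrho<1$ and $N\geq7$ if $\varrho\geq1$. Suppose that $[f_0,E_0,B_0]$ satisfies \eqref{gauss} and $\mu+\mu^{1/2}f_{0,\pm}\geq0$. If
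\[
Y_0=\sum_{|\alpha|+|\beta|\leq N}\left\|e^{q\lv^2}\partial_x^\alpha\partial_v^\beta f_0\right\|_{L^2_{x,v}}+\|f_0\|_{L^2_v(\dot H^{-\varrho})}+\|[E_0,B_0]\|_{H^N\cap\dot H^{-\varrho}}
\]
is small enough, then \eqref{f}, \eqref{gauss} has a unique global classical solution with these initial data, and $F_\pm\geq0$ for all time.
\end{theorem}

This contains the main theorem of Duan, Lei, Yang and Zhao \cite[Theorems 1.1 and 2.1]{DLYZ}. There $-3<\gamma<-1$, the data carry a further large power of $\lv=\sqrt{1+|v|^2}$, and $N\geq9$, or $N\geq8$ if $\varrho>1$. Our contribution is the proof. It uses no lemma of \cite{DLYZ}. Besides standard analysis, we quote only classical facts about collisions: the collision symmetries, the null space of $L$, and the form of the hard sphere kernel.

Section 2 describes the obstruction for $\gamma<-1$, introduces the weight that removes it, and gives precise statements, including the uniqueness class. Section 3 contains the proof. The appendix proves the routine ingredients, namely the collision bounds, the macroscopic estimate and local existence.

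\section{Main results}

Writing $\bar h=h_++h_-$ and $\psi=[1,1]\mu^{1/2}$, we have
\[
\Gamma_\pm(g,h)=\int\Phi\,\mu^{1/2}(u)\{g_\pm(v')\bar h(u')-g_\pm(v)\bar h(u)\}\,d\omega du,\qquad Lg=-\Gamma(\psi,g)-\Gamma(g,\psi).
\]
We split $\Gamma=\Gamma_{gain}-\Gamma_{loss}$ and $L=\nu-K$, where $\nu(v)=2\int\Phi\mu(u)\,d\omega du\sim\lv^\gamma$ and
\begin{equation}\label{K}
K_\pm g=\int\Phi\,\mu^{1/2}(u)\left\{2\mu^{1/2}(u')g_\pm(v')+\mu^{1/2}(v')\bar g(u')-\mu^{1/2}(v)\bar g(u)\right\}d\omega du.
\end{equation}
By the $H$-theorem (see \cite{Guo-VMB}), $L$ is symmetric and nonnegative, with null space
\[
\mathcal N={\rm span}\left\{[1,0]\mu^{1/2},\ [0,1]\mu^{1/2},\ v_1\psi,\ v_2\psi,\ v_3\psi,\ |v|^2\psi\right\}.
\]
Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\mathcal N$, and put $f^\perp=f-\bP f$. The conservation laws give $\bP\Gamma(f,f)=0$.

\subsection{Existing approaches}

Hard spheres were treated by Guo \cite{Guo-VMB} on the torus and by Strain \cite{Strain} in the whole space. In that case $\nu\sim\lv$ absorbs the velocity growth of $\cF$. Duan and Strain \cite{DS} found the dissipation of the field, which loses one derivative at high frequency.

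For weaker collisions, Duan, Yang and Zhao \cite{DYZ} introduced a Gaussian weight whose exponent decreases in time. Its time derivative raises the damping rate from $\nu$ to
\[
\lambda=\nu+(1+t)^{-1-\vartheta}\lv^2,\qquad\vartheta>0.
\]
The extra term is useful only if the field decays. Weights of this kind were applied to systems with a magnetic field in \cite{Duan,DLiuYZ}, where a negative power of $1+t$ at top order compensates for the loss of regularity. We use both devices. We also use polynomial weights that decrease with the order of differentiation, due to Guo \cite{Guo-VPL}, and negative Sobolev norms as a source of decay, due to Guo and Wang \cite{GW}. Later work in this framework includes diffusive limits for cutoff potentials with $\gamma\geq-1$ \cite{JL} and the one-species non-cutoff system \cite{LXZ}. For cutoff potentials with $\gamma<-1$, the closest work remains \cite{DLYZ}.

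\subsection{Difficulties for very soft potentials}

Suppose that each velocity derivative multiplies the weight by a factor $m(t,v)$. The commutator with $v\cdot\nabla_x$ turns a $v$-derivative into an $x$-derivative. The commutator with $(v\times B)\cdot\nabla_v$ does the opposite, with a coefficient of size $\lv|\nabla_xB|$. The damping absorbs both if
\begin{equation}\label{two}
m\lesssim\lambda\qquad\text{and}\qquad\lv|\nabla_xB|\ll m\lambda.
\end{equation}
Let $\gamma<-1$. The choice $m=\lv^\gamma$ violates the second condition at large $|v|$. The choice $m=\lv^{-1}$ violates the first at large $t$. In \cite{DLYZ} the latter defect is repaired, following \cite{HK}, by paying a power of $1+t$ for each velocity derivative. The resulting norms may grow, so both families of weights are estimated together and linked by interpolation.

We keep the idea of paying in time, but pay only at large velocities. Set
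\begin{equation}\label{m}
\tau=1+t,\qquad R=\tau^{3/14},\qquad\lambda=\nu+R^{-5}\lv^2,\qquad m=\lv^{-3}+R^{-3}.
\end{equation}
Since $\nu\gtrsim\lv^{-3}$, considering $\lv\leq R$ and $\lv\geq R$ separately gives $\lambda\gtrsim R^{-3}+R^{-4}\lv$. Hence
\begin{equation}\label{key}
m\lesssim\lambda,\qquad\tau^{-1}\lv\lesssim\lambda,\qquad\tau^{-3/2}\lv\lesssim m\lambda,\qquad\lv^{-6}\lesssim m\lambda.
\end{equation}
So \eqref{two} holds once $|\nabla_xB|\ll\tau^{-3/2}$, which is the rate provided by $\dot H^{-1/2}$ data. Moreover $m\geq\lv^{-3}$, so the weight does not degenerate as $t\to\infty$, and no second family is needed.

We use the following notation.
\begin{itemize}
\item $\pab=\partial_x^\alpha\partial_v^\beta$, $\nabla=\nabla_x$ and $\Lambda=|\nabla|$. A hat denotes the unitary Fourier transform in $x$.
\item $|\cdot|_p$ is the norm of $L^p_v$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_v$. The norm and inner product of $L^2_{x,v}$ or $L^2_x$ are $\|\cdot\|$ and $(\cdot,\cdot)$.
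\item For a positive function $a(t,v)$, $|g|_a=|a^{1/2}g|_2$ and $\|g\|_a=\|a^{1/2}g\|$.
\item $U=[f,E,B]$, $|U|_2^2=|f|_2^2+|E|^2+|B|^2$ and $\|U\|_\infty=\sup_x|U|_2$.
\item $c,C$ and the constants in $\lesssim$ and $\sim$ are independent of $t$ and of the parameter $\kappa$ below. Dependence on $\kappa$ is marked by a subscript.
\end{itemize}

\subsection{Main results and ideas}

Fix $q$, $\varrho$ and integers $k,N$ with
\begin{equation}\label{par}
0<q\leq\tfrac1{32},\qquad\tfrac12\leq\varrho<\tfrac32,\qquad r:=k+\varrho\geq3,\qquad N\geq2k+2+\varrho.
\end{equation}
In particular $k\geq2$ and $N\geq2k+3\geq7$.

\begin{theorem}\label{global}
Assume \eqref{cutoff} and \eqref{par}. Let the data satisfy \eqref{gauss} and $\mu+\mu^{1/2}f_{0,\pm}\geq0$, with $Y_0$ small enough. Then \eqref{f}, \eqref{gauss} has a global classical solution with $F_\pm\geq0$ and
\begin{equation}\label{bound}
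\|\Lambda^{-\varrho}U\|+\|\nabla^NU\|+\sum_{|\alpha|+|\beta|<N}\big\|e^{\frac q4\lv^2}\pab f\big\|+\tau^{-1}\sum_{|\alpha|+|\beta|=N}\big\|e^{\frac q4\lv^2}\pab f\big\|\lesssim Y_0 .
\end{equation}
It is unique among solutions which, on each bounded time interval, satisfy $[E,B]\in L^\infty_tH^4_x$ and $e^{q'\lv^2}f\in L^\infty_tH^4_{x,v}$ for some $q'>0$.
\end{theorem}

Theorem \ref{main} follows. Indeed $q$ may be decreased, and so may $\varrho$, because $L^2\cap\dot H^{-\varrho}\subset\dot H^{-\varrho'}$ for $0\leq\varrho'\leq\varrho$. One then takes $(\varrho,k)=(\frac12,3)$ or $(1,2)$.

\begin{theorem}\label{decay}
The solution in Theorem \ref{global} satisfies
\[
\|\nabla^lU\|^2\lesssim Y_0^2\,\tau^{-\min\{l,k\}-\varrho}\quad(0\leq l\leq k+2),\qquad
\|\nabla^lU\|^2\lesssim Y_0^2\,\tau^{-\frac{r(N-l)}{N-k-2}}\quad(k+2\leq l\leq N).
\]
\end{theorem}

\begin{remark}
Every pair $(N_0,N)$ allowed in \cite[Theorem 2.1]{DLYZ} satisfies \eqref{par} with $k=N_0-2$. Thus Theorem \ref{decay} also recovers parts (1) and (3) of the separate decay result \cite[Theorem 2.2]{DLYZ}. Part (2) of that result, on the decay of velocity-weighted norms, is not needed here and is not reproved.
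\end{remark}

The weight for a derivative of total order $n$, of which $j$ are in $v$, is
\begin{equation}\label{w}
w_{n,j}=\phi\,m^j\lv^{7(2N-\max\{n,2\})},\qquad\phi=\exp\left\{\tfrac q4(1+\tau^{-1/14})\lv^2\right\}.
\end{equation}
Write $\wab=w_{|\alpha|+|\beta|,|\beta|}$ and
\[
\tn g_{n,a}^2=\sum_{|\alpha|+|\beta|\leq n}\|\wab\pab g\|_a^2,\qquad\tn g_n=\tn g_{n,1},\qquad
\tn g_*^2=\sum_{\substack{|\alpha|+|\beta|\leq N-1\\|\alpha|\geq1}}\|\wab\pab g\|_\nu^2.
\]
The decay of the field is built into the energy through the multiplier
\[
M(t,\xi)=|\xi|^{-2\varrho}+|\xi|^{2N}+(\kappa\tau)^r|\xi|^{2k}\lx^4,\qquad0<\kappa\leq1.
\]
This is a variant of Fourier splitting \cite{Schonbek} and of the time-frequency weights in \cite{Strain-soft,Duan}. The energy and the dissipation are
\begin{align*}
\cE&=\int M|\hat U|_2^2\,d\xi+\tn{f^\perp}_{N-1}^2+\tau^{-2}\tn f_N^2,\\
\cD&=\cD_0+\tn{f^\perp}_{N-1,\lambda}^2+\tau^{-2}\tn f_{N,\lambda}^2,
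\end{align*}
where
\[
\cD_0=\int M\,\mathsf D\,d\xi,\qquad\mathsf D=|\hat f^\perp|_\nu^2+\frac{|\xi|^2|\bP\hat f|_2^2+|\hat E|^2}{\lx^2}+\frac{|\xi|^2|\hat B|^2}{\lx^4}.
\]
We shall find a functional $\mathcal L\sim\cE$ such that, as long as $\cE$ is small,
\begin{equation}\label{goal}
\frac d{dt}\mathcal L+c\,\cD\leq C\tau^{-2}\mathcal L.
\end{equation}
Both theorems follow from this inequality. The two weighted terms of $\cE$ are handled by one linear estimate, Lemma \ref{weighted}, which rests on \eqref{key}. The first term is handled by the unweighted energy identity.

\section{Proofs of the main results}

\subsection{Preliminaries}

Call a weight $w(v)$ \emph{admissible} if $1\leq w\lesssim e^{|v|^2/32}$ and $w(v)\lesssim w(v')w(u')$. Since $\lv^2\leq\langle v'\rangle^2+\langle u'\rangle^2$, the last inequality holds for $\phi$, for $\lv$ and for $\lv^3m=1+R^{-3}\lv^3$. For $0\leq n,j\leq N$, the weight $w_{n,j}$ is $\phi$ times nonnegative powers of the other two. So $1$, $\phi$ and $w_{n,j}$ are admissible, uniformly in $t$. Each $w=w_{n,j}$ is radial, and since $\partial_tm\leq0$,
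\begin{equation}\label{w1}
e^{\frac q4\lv^2}\leq w\lesssim e^{q\lv^2},\qquad|\nabla_vw|\lesssim\lv w,\qquad\partial_tw\leq-\tfrac q{56}R^{-5}\lv^2w.
\end{equation}
In particular $w$ dominates every fixed power of $\lv$. From \eqref{w} and $m\leq2$ we also have
\begin{equation}\label{w2}
\begin{gathered}
w_{n,j+1}=m\,w_{n,j},\qquad w_{n-1,j}=\lv^7w_{n,j}\quad(n\geq3),\\
w_{n,j}\lesssim w_{n',j'}\quad\text{if }n'\leq\max\{n,2\}\text{ and }j'\leq j.
\end{gathered}
\end{equation}

We use the Sobolev and Gagliardo-Nirenberg inequalities in $x$ for functions with values in a Hilbert space. These include $\|g\|_{L^3}\lesssim\|g\|_{H^1}$, $\|g\|_{L^6}\lesssim\|\nabla g\|$, $\|g\|_{L^\infty}^2\lesssim\|\nabla g\|\|\nabla^2g\|$, and Moser's inequality
\begin{equation}\label{moser}
\big\||\nabla^ig|\,|\nabla^{l-i}h|\big\|\lesssim\|g\|_{L^\infty}\|\nabla^lh\|+\|\nabla^lg\|\|h\|_{L^\infty},\qquad0\leq i\leq l.
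\end{equation}

Let $\Gamma^\sharp$ denote $\Gamma_{gain}$ or $\Gamma_{loss}$, with $\mu^{1/2}(u)$ possibly replaced by one of its derivatives. Taking $u-v$ as the integration variable shows that $\pab\Gamma(g,h)$ is a linear combination of terms $\Gamma^\sharp(\partial^{\alpha_1}_{\beta_1}g,\partial^{\alpha_2}_{\beta_2}h)$ with $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2\leq\beta$. The next lemma is a version of estimates in \cite{Guo-soft,SG}. It is proved in Section 4.1.

\begin{lemma}\label{coll}
For an admissible weight $w$ and $|\beta|\leq N$,
\begin{gather}
|w\Gamma^\sharp(g,h)|_{1/\nu}+|w\Gamma^\sharp(h,g)|_{1/\nu}\lesssim\min\big\{|wg|_2(|wh|_\nu+|h|_\infty),\ |wg|_\nu(|wh|_2+|h|_\infty)\big\},\label{Gam}\\
\langle Lg,g\rangle\gtrsim|g^\perp|_\nu^2,\qquad|Lg|_{1/\nu}\lesssim|g^\perp|_\nu,\label{L0}\\
\langle w^2\partial_\beta Lg,\partial_\beta g\rangle\geq\tfrac12|w\partial_\beta g|_\nu^2-C\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}g|_\nu^2-C|g|_\nu^2.\label{L1}
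\end{gather}
The constants depend on $w$ only through its admissibility constants.
\end{lemma}

\begin{lemma}\label{product}
For $n\leq N$,
\begin{gather}
\tn{\Gamma(g,h)}_{n,1/\nu}\lesssim\tn g_n\tn h_*+\tn g_*\tn h_n,\label{prod1}\\
\|\nabla^n\Gamma(f,f)\|_{1/\nu}\lesssim\|f\|_{H^N_xL^2_v}\tn f_*.\label{prod2}
\end{gather}
The same bounds hold for $\Gamma_{gain}$ and $\Gamma_{loss}$.
\end{lemma}

\begin{proof}
Let $p=|\alpha|+|\beta|\leq n$ and $w=\wab$. In a term of $\pab\Gamma(g,h)$, let $h_1$ be the factor carrying fewer derivatives, say $p_1\leq p/2$, and let $g_1$ be the other. By \eqref{Gam}, we must bound the $L^2_x$ norm of
\[
|wg_1|_2\,\big(|wh_1|_\nu+|h_1|_{H^2_v}\big).
\]
If $p_1=0$, use $L^2_x\times L^\infty_x$, which puts one or two $x$-derivatives on $h_1$. If $p_1\geq1$, use $L^3_x\times L^6_x$, which puts one $x$-derivative on $h_1$ and at most one on $g_1$; in this case both factors had order at most $p-1$.

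The first factor now has order at most $p$. The second contains an $x$-derivative and has order at most $\max\{4,\lfloor N/2\rfloor+3\}\leq N-1$. Each derivative multiplied by $w$ has order at most $\max\{p,2\}$, with at most $|\beta|$ in $v$, so by \eqref{w2} its own weight dominates $w$. This proves \eqref{prod1}. Taking $w=1$ and $\beta=0$ gives \eqref{prod2}.
\end{proof}

We call $z(t,x,v)$ \emph{regular} on a compact time interval if $\wab\pab z\in C_tL^2_{x,v}$ and $\lv\wab\pab z\in L^2_{t,x,v}$ for $|\alpha|+|\beta|\leq N$. A solution of \eqref{f}, \eqref{gauss} is regular if $f$ is regular, $[E,B]\in C_tH^N$ and $\Lambda^{-\varrho}U\in C_tL^2$. Section 4.3 justifies the energy identities for such solutions and proves the following lemma.

\begin{lemma}\label{local}
Given $T,A_0>0$, there is $T_*>0$ with the following property. Let data at a time $t_0\in[0,T]$ satisfy \eqref{gauss}, $F_\pm\geq0$, $\Lambda^{-\varrho}U\in L^2$ and
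\[
\cA:=\tn f_N^2+\|[E,B]\|_{H^N}^2\leq A_0.
\]
Then there is a regular solution on $[t_0,t_0+T_*]$, and $F_\pm\geq0$. Solutions are unique in the class described in Theorem \ref{global}.
\end{lemma}

The last preliminary is an interaction functional of the kind constructed in \cite{Kawashima,DS}. Its proof is in Section 4.2.

\begin{lemma}\label{macro}
For a regular solution there is a real function $I(t,\xi)$ with $|I|\lesssim|\hat U|_2^2$ and
\[
\partial_tI+c\,\mathsf D\leq C\big(|\hat f^\perp|_\nu^2+\lx^{-2}|\hat G|_2^2\big).
\]
\end{lemma}

\subsection{Some a priori estimates}

Throughout this subsection $U$ is a regular solution. Since $M\gtrsim\lx^{2N}$,
\begin{equation}\label{easy}
\begin{gathered}
\|U\|_{H^N_x}^2+\tn f_{N-1}^2\lesssim\cE,\qquad\tn f_*^2\lesssim\cD,\\
\|f^\perp\|_\nu^2+\sum_{1\leq l\leq N}\|\nabla^lf\|_\nu^2+\|E\|_{H^{N-1}}^2\lesssim\cD_0.
\end{gathered}
\end{equation}
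We measure the field by
\[
\delta(t)=\|[E,B]\|_{H^N}+\tau\|[E,B]\|_{L^\infty}+\tau^{3/2}\big(\|\nabla[E,B]\|_{L^\infty}+\|\nabla^3[E,B]\|\big).
\]
For a function $h$ of $x$, the H\"older and Sobolev inequalities give
\begin{equation}\label{field}
\big\|h\,\nabla^i[E,B]\big\|\lesssim\delta\times
\begin{cases}
\tau^{-1}\|h\|,&i=0,\\
\tau^{-3/2}\|h\|_{H^{i-1}},&1\leq i\leq3,\\
\|\nabla h\|_{H^1},&4\leq i\leq N.
\end{cases}
\end{equation}
Here the field is placed in $L^\infty$ for $i\leq1$, in $L^6$ for $i=2$, and in $L^2$ for $i\geq3$.

The first lemma records what the multiplier $M$ provides.

\begin{lemma}\label{mult}
We have
\begin{gather}
\|\nabla^lU\|^2\lesssim_\kappa\tau^{-\min\{l,k\}-\varrho}\,\cE\qquad(0\leq l\leq k+2),\label{M1}\\
\tau^{\frac34+\frac\varrho2}\|U\|_\infty+\delta\lesssim_\kappa\cE^{1/2},\label{M2}\\
(\kappa\tau)^{r-1}\|\nabla^kU\|_{H^2_x}^2\lesssim\cD.\label{M3}
\end{gather}
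\end{lemma}

\begin{proof}
Put $s=\kappa\tau$. For $l\leq k$ we have $s^{l+\varrho}|\xi|^{2l}\leq|\xi|^{-2\varrho}\{1+(s|\xi|^2)^r\}\leq M$. For $k\leq l\leq k+2$ we have $s^r|\xi|^{2l}\leq M$. This is \eqref{M1}. Then \eqref{M2} follows from $\|g\|_{L^\infty}^2\lesssim\|\nabla g\|\|\nabla^2g\|$, since by \eqref{par} either $k\geq3$ and $\varrho\geq\frac12$, or $k=2$ and $\varrho\geq1$.

For \eqref{M3} we use $s^{r-1}\leq as^r+a^{1-r}$, valid for all $a>0$. With $a=\nu$ it gives, for $k\leq l\leq k+2$,
\[
s^{r-1}\|\nabla^lf^\perp\|^2\leq s^r\|\nabla^lf^\perp\|_\nu^2+\|\nu^{-r/2}\nabla^lf^\perp\|_\nu^2\lesssim\cD.
\]
With $a=|\xi|^2\lx^{-4}$ it gives
\[
s^{r-1}|\xi|^{2k}\lx^4\leq a\left\{s^r|\xi|^{2k}\lx^4+|\xi|^{-2\varrho}\lx^{4r+4}\right\}\lesssim aM,
\]
because $4r+4-2\varrho\leq2N$. Since $\mathsf D\geq a\,|[\bP\hat f,\hat E,\hat B]|_2^2$, this controls the remaining components of $U$.
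\end{proof}

We now come to the main estimate.

\begin{lemma}\label{weighted}
There is $\delta_0\in(0,1]$ with the following property. Let $\delta(t)\leq\delta_0$ and $n\leq N$, and let $z$ be regular and solve
\[
\partial_tz+v\cdot\nabla_xz+Lz-\cF z=S.
\]
Then a functional $W_n(z)\sim\tn z_n^2$ satisfies
\[
\frac d{dt}W_n(z)+c\tn z_{n,\lambda}^2\leq C\tn S_{n,1/\nu}^2+C\sum_{|\alpha|\leq n}\|\partial^\alpha z\|_\nu^2.
\]
\end{lemma}

\begin{proof}
Let $p=|\alpha|+|\beta|\leq n$, $j=|\beta|$, $w=w_{p,j}$ and $y=y^\alpha_\beta=w\pab z$. Apply $\pab$ to the equation and take the inner product with $wy$. By \eqref{w1} and \eqref{L1}, the terms containing $\partial_tw$ and $L$ produce the dissipation $c\|y\|_\lambda^2$. By \eqref{w2}, their error is at most $C\sum_{|\beta'|<j}\|y^\alpha_{\beta'}\|_\nu^2+C\|\partial^\alpha z\|_\nu^2$.

The transport term contributes only its commutator. This consists of the terms $w\,\partial^{\alpha+e_i}_{\beta-e_i}z=m\,y^{\alpha+e_i}_{\beta-e_i}$. Since $m\lesssim\lambda$, each contributes at most $C\|y^{\alpha+e_i}_{\beta-e_i}\|_\lambda\|y\|_\lambda$.

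Because $w$ is radial, integration by parts in $v$ and \eqref{key} give
\[
|(\cF\pab z,wy)|\lesssim\|E\|_{L^\infty}\|\lv^{1/2}y\|^2\lesssim\delta\|y\|_\lambda^2.
\]
The commutator $[\pab,\cF]z$ is a sum of terms bounded by $C\lv|\nabla^i[E,B]|\,|\partial^{\alpha'}_{\beta'}z|$ with $|\alpha'|=|\alpha|-i$. Here $|\beta'|\leq j$ if $i=0$, and $|\beta'|\leq j+1$ if $i\geq1$. Apply \eqref{field} for fixed $v$ with $h=\partial^{\alpha'}_{\beta'}z$. Consider a derivative of $z$ that then appears on the right, and let $w'$ be its own weight. By \eqref{w2} and \eqref{key}:
\begin{itemize}
\item If $i=0$, it has order at most $p$, with at most $j$ in $v$. Hence $\tau^{-1}\lv w\lesssim\lambda w\lesssim\lambda w'$.
\item If $1\leq i\leq3$, it has order at most $p$, with at most $j+1$ in $v$. Hence $\tau^{-3/2}\lv w\lesssim\lambda mw\lesssim\lambda w'$.
\item If $i\geq4$, then $p\geq4$, and it has order at most $p-1$, with at most $j+1$ in $v$. Hence $\lv w\lesssim\lambda\lv^7mw\lesssim\lambda w'$.
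\end{itemize}
In each case the Cauchy-Schwarz inequality in $v$ bounds the contribution by $C\delta\tn z_{n,\lambda}\|y\|_\lambda$. Altogether,
\[
\frac d{dt}\|y^\alpha_\beta\|^2+c\|y^\alpha_\beta\|_\lambda^2\leq C\sum_{\substack{|\alpha'|+|\beta'|\leq n\\|\beta'|<|\beta|}}\|y^{\alpha'}_{\beta'}\|_\lambda^2+C\delta\tn z_{n,\lambda}^2+C\|\partial^\alpha z\|_\nu^2+C\tn S_{n,1/\nu}^2.
\]
Set $W_n(z)=\sum\eta^{|\beta|}\|y^\alpha_\beta\|^2$. The first term on the right is absorbed by taking $\eta$ small, and then the second by taking $\delta_0$ small.
\end{proof}

\begin{lemma}\label{W}
If $\delta(t)\leq\delta_0$, then $W=W_{N-1}(f^\perp)+\tau^{-2}W_N(f)$ satisfies
\[
\frac d{dt}W+c(\cD-\cD_0)\leq C\big(\cD_0+\tau^{-2}\cE+\cE\cD\big).
\]
\end{lemma}

\begin{proof}
First apply Lemma \ref{weighted} with $z=f$, $n=N$ and $S=S_0:=E\cdot v\mu^{1/2}q_1+\Gamma(f,f)$. By \eqref{prod1} and \eqref{easy}, the right side is at most $C\cE+C\tn f_N^2\cD\leq C\cE+C\tau^2\cE\cD$. Multiply by the decreasing factor $\tau^{-2}$.

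Next take $z=f^\perp$ and $n=N-1$. Since $\bP S_0=0$, the source is $S=S_0+[\bP,v\cdot\nabla_x-\cF]f$. The commutator is a finite sum of terms
\[
e(v)\,\partial_{x_i}\langle f,\tilde e\rangle,\qquad e(v)E_i\langle f,\tilde e\rangle,\qquad e(v)B_i\langle f,\tilde e\rangle,
\]
where $e,\tilde e$ are polynomials times $\mu^{1/2}$. We have $\|[E,B]h\|_{H^{N-1}}\lesssim\delta\|\nabla h\|_{H^{N-1}}$, by \eqref{moser} and $\|[E,B]h\|\leq\delta\|h\|_{L^\infty}$. So \eqref{prod1} and \eqref{easy} give $\tn S_{N-1,1/\nu}^2\lesssim\cD_0+\cE\cD$. Also $\|\partial^\alpha f^\perp\|_\nu^2\lesssim\cD_0$ for $|\alpha|\leq N-1$. Adding the two inequalities proves the lemma.
\end{proof}

It remains to treat the first term of $\cE$. We need one bound on $G$ for each of the three terms of $M$. For $|\alpha|=N$ put $G_\alpha=\partial^\alpha G+q_0(E+v\times B)\cdot\nabla_v\partial^\alpha f$.

\begin{lemma}\label{nonlinear}
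For $k\leq l\leq k+2$,
\begin{gather}
\|\Lambda^{-\varrho}G\|\lesssim\min\{\cD,\sqrt{\cE\cD}\},\label{G1}\\
\|\nabla^{N-1}G\|_{1/\nu}+\sum_{|\alpha|=N}\|G_\alpha\|_{1/\nu}\lesssim_\kappa\sqrt{\cE\cD},\label{G2}\\
\tau^{\frac r2}\|\nabla^lG\|_{1/\nu}+\tau^{\frac{r+1}2}\|\nabla^l\bP G\|\lesssim_\kappa\sqrt{\cE\cD}.\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be the Hilbert space with norm $|h|_Z=|\lv^3h|_{H^{5/3}_v}$, so that $Z\subset L^\infty_v$. Write $G=\mathcal B(U,f)$, where $\mathcal B(U,h)=\cF h+\Gamma(f,h)$ is bilinear in $(U,h)$. By \eqref{Gam} and $\nu^{-1/2}\lv\lesssim\lv^3$, at each $x$,
\begin{equation}\label{B}
|\mathcal B(U,h)|_{1/\nu}\lesssim|U|_2|h|_Z.
\end{equation}

\emph{Proof of \eqref{G1}.} Let $p=6/(3+2\varrho)$ and $\sigma=\frac34-\frac\varrho2\in(0,\frac12]$. The embeddings $L^p\subset\dot H^{-\varrho}$ and $\dot H^\sigma\subset L^{2p}$ give
\[
\|\Lambda^{-\varrho}G\|\lesssim\|\Lambda^\sigma U\|\,\|\Lambda^\sigma f\|_{L^2_xZ}.
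\]
Since $\varrho\geq\frac12$, we have $\sigma\geq1-\varrho$ and hence $|\xi|^{2\sigma}\lesssim|\xi|^2\lx^{-4}M$. So in both factors $\bP f,E,B$ contribute $O(\cD_0^{1/2})$, while $f^\perp$ contributes $O(\tn{f^\perp}_{N-1,\nu})$. The first factor is also $O(\cE^{1/2})$.

\emph{Proof of \eqref{G2}.} For $\Gamma(f,f)$ use \eqref{prod2} and \eqref{easy}. Every term coming from $\cF f$ is bounded by $C\lv|\nabla^i[E,B]||h|$, where $h$ is a derivative of $f$ of order at most $\min\{N,N+1-i\}$. By \eqref{field}, its $\|\cdot\|_{1/\nu}$ norm is $O(\delta\tau^{-1}\tn f_{N,\nu})$ if $i\leq3$ and $O(\delta\tn f_*)$ if $i\geq4$. Both are $O(\delta\cD^{1/2})$, and \eqref{M2} applies.

\emph{Proof of \eqref{G3}.} The coefficients of $\bP G=\bP\cF f$ are sums of products of a field component and a moment of $f$. So $\|\nabla^l\bP G\|\lesssim\|U\|_\infty\|\nabla^lU\|$ by \eqref{moser}. The bound on $\bP G$ follows from \eqref{M2} and \eqref{M3}, as $\frac34+\frac\varrho2\geq1$. Next, \eqref{B}, \eqref{moser}, \eqref{M1} and \eqref{M2} give
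\begin{align*}
\tau^r\|\nabla^lG\|_{1/\nu}^2&\lesssim\tau^r\|U\|_\infty^2\|\nabla^lf\|_{L^2_xZ}^2+\tau^r\|\nabla^lU\|^2\|f\|_{L^\infty_xZ}^2\\
&\lesssim_\kappa\cE\left\{\tau^{k-\frac32}\|\nabla^lf\|_{L^2_xZ}^2+\tn f_*^2\right\}.
\end{align*}
We must show that $\tau^{k-3/2}\|\nabla^lf\|_{L^2_xZ}^2\lesssim_\kappa\cD$. For $\bP f$ this follows from \eqref{M3}. For $f^\perp$ we use
\[
|h|_Z\lesssim|h|_\nu^{1-\zeta}\,|\lv^{3k}h|_{H^k_v}^{\zeta},\qquad\zeta=\frac5{3k}.
\]
To see this, localize smoothly to $\lv\sim2^i$ and interpolate between $L^2_v$ and $H^k_v$. The resulting factors $2^{i\{\frac92(1-\zeta)+(3-3k)\zeta\}}\leq2^{-i/2}$ are summable. Since $l+k\leq N-1$, we obtain
\[
\|\nabla^lf^\perp\|_{L^2_xZ}^2\lesssim\|\nabla^lf^\perp\|_\nu^{2(1-\zeta)}\tn{f^\perp}_{N-1,\nu}^{2\zeta}\lesssim_\kappa\tau^{-r(1-\zeta)}\cD.
\]
Finally $r(1-\zeta)=k-\frac53+\varrho(1-\zeta)\geq k-\frac32$. Indeed $\varrho(1-\zeta)\geq\frac16$ if $k=2$, and $\varrho(1-\zeta)\geq\frac29$ if $k\geq3$.
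\end{proof}

\begin{lemma}\label{E0}
There is a functional $\cE_0\sim\int M|\hat U|_2^2\,d\xi$ such that, whenever $\cE\leq1$,
\[
\frac d{dt}\cE_0+c\,\cD_0\leq\big(C\kappa+C_\kappa\cE^{1/2}\big)\cD.
\]
\end{lemma}

\begin{proof}
In the energy identity for \eqref{f}, the term $E\cdot v\mu^{1/2}q_1$ cancels against the current. At order $N$, the term $q_0(E+v\times B)\cdot\nabla_v\partial^\alpha f$ makes no contribution. So \eqref{L0} gives
\begin{multline*}
\frac d{dt}\int M|\hat U|_2^2\,d\xi+c\int M|\hat f^\perp|_\nu^2\,d\xi\leq\int\partial_tM\,|\hat U|_2^2\,d\xi+2\|\Lambda^{-\varrho}G\|\|\Lambda^{-\varrho}f\|\\
+C\sum_{|\alpha|=N}\|G_\alpha\|_{1/\nu}\|\partial^\alpha f\|_\nu+C\tau^r\sum_{l=k}^{k+2}\left\{\|\nabla^lG\|_{1/\nu}\|\nabla^lf^\perp\|_\nu+\|\nabla^l\bP G\|\|\nabla^l\bP f\|\right\}.
\end{multline*}
By \eqref{M3}, the first term on the right is at most $C\kappa\cD$. By Lemma \ref{nonlinear}, \eqref{easy} and \eqref{M3}, the others are at most $C_\kappa\cE^{1/2}\cD$. Lemma \ref{nonlinear} also gives $\int M\lx^{-2}|\hat G|_2^2\,d\xi\lesssim_\kappa\cE\cD$. Hence, by Lemma \ref{macro},
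\[
\frac d{dt}\int MI\,d\xi+c\,\cD_0\leq C\int M|\hat f^\perp|_\nu^2\,d\xi+C\kappa\cD+C_\kappa\cE\cD.
\]
Take $\cE_0=\int M(|\hat U|_2^2+\eta I)\,d\xi$ with $\eta$ small and independent of $\kappa$.
\end{proof}

\subsection{The proof of Theorem \ref{global}}

Let $\mathcal L=\cE_0+\eta W\sim\cE$, with $\eta$ small and independent of $\kappa$. By Lemmas \ref{W} and \ref{E0},
\[
\frac d{dt}\mathcal L+c\,\cD\leq C\tau^{-2}\mathcal L+\big(C\kappa+C_\kappa\cE^{1/2}\big)\cD
\]
as long as $\cE\leq1$ and $\delta\leq\delta_0$. Fix $\kappa$ with $C\kappa\leq c/4$. Using \eqref{M2}, fix $\varepsilon\in(0,1]$ so that $\cE\leq\varepsilon$ implies both $\delta\leq\delta_0$ and $C_\kappa\cE^{1/2}\leq c/4$. Then \eqref{goal} holds while $\cE\leq\varepsilon$.

Now $\tau^{-2}$ is integrable, and $\cE(0)\lesssim Y_0^2$ by \eqref{w1}. So Gronwall's inequality gives a constant $C_0$, independent of $T$, such that
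\begin{equation}\label{close}
\sup_{[0,T]}\cE\leq\varepsilon\quad\Longrightarrow\quad\sup_{[0,T]}\cE\leq C_0Y_0^2.
\end{equation}
Take $Y_0$ so small that $\cE(0)$ and $C_0Y_0^2$ are less than $\varepsilon$, and consider the maximal regular solution given by Lemma \ref{local}. Since $\cE$ is continuous, \eqref{close} shows that $\cE\leq C_0Y_0^2$ throughout its lifespan. Thus $\cA\lesssim\tau^2Y_0^2$, and by Lemma \ref{local} the lifespan is infinite.

The bound \eqref{bound} follows from \eqref{w1} and \eqref{easy}. Nonnegativity and uniqueness are part of Lemma \ref{local}. Since $N\geq7$, Sobolev embedding and the equations show that the solution is classical. \qed

\subsection{The proof of Theorem \ref{decay}}

The first estimate is \eqref{M1} with $\cE\lesssim Y_0^2$. The second follows by interpolation between $\|\nabla^{k+2}U\|^2\lesssim Y_0^2\tau^{-r}$ and $\|\nabla^NU\|^2\lesssim Y_0^2$. \qed

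\section{Appendix}

\subsection{The proof of Lemma \ref{coll}}

We use two elementary facts. First, for fixed $\omega$ the map $(v,u)\mapsto(v',u')$ is a measure-preserving involution that preserves $\Phi$, $|v-u|$ and $|v|^2+|u|^2$. Second, for $a>0$ and $s\geq0$,
\begin{equation}\label{conv}
\int|v-u|^\gamma\langle v-u\rangle^{-s}\mu^a(u)\,du\lesssim\lv^{\gamma-s}.
\end{equation}

\emph{The bilinear bound.} Derivatives of $\mu^{1/2}$ are $O(\mu^{1/4})$. For a gain term, the Cauchy-Schwarz inequality and \eqref{conv} give
\[
|w\Gamma^\sharp(g,h)|_{1/\nu}^2\lesssim\int|v-u|^\gamma\mu^{1/4}(u)w(v)^2|g(v')|^2|h(u')|^2\,d\omega dudv.
\]
For a loss term the same holds without primes. Separating $|v-u|\leq1$ from $|v-u|\geq1$, we find
\[
|v-u|^\gamma\mu^{1/4}(u)w(v)^2\lesssim(1+|v|^2+|u|^2)^{\gamma/2}\left\{|v-u|^\gamma{\bf 1}_{|v-u|\leq1}+w(v)^2\right\}.
\]
In the gain term use $w(v)\lesssim w(v')w(u')$ and change variables. In the loss term use $w(u)\geq1$. In both cases the integral is at most a constant times
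\[
\int\min\{\nu(v),\nu(u)\}\left\{|v-u|^\gamma{\bf 1}_{|v-u|\leq1}+w(v)^2w(u)^2\right\}|g(v)|^2|h(u)|^2\,dudv.
\]
This is symmetric in $g$ and $h$, and it gives \eqref{Gam} because $\gamma>-3$. Taking for $h$ the derivatives of $\psi$, we obtain the second bound in \eqref{L0} and
\begin{equation}\label{comm}
|w[\partial_\beta,L]g|_{1/\nu}\lesssim\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}g|_\nu.
\end{equation}

\emph{The operator $K$ at large velocities.} Each term in \eqref{K} has the form $\int\Phi\mu^{1/2}(u)\mu^{1/2}(p)g(p_*)\,d\omega du$, where $(p_*,p)$ is $(v',u')$, $(u',v')$ or $(u,v)$. In each case $w(v)\lesssim w(p)w(p_*)$. So its contribution to $|\langle w^2Kg,h\rangle|$ is at most
\[
C\int\Phi\,\mu^{1/4}(u)\mu^{1/4}(p)\,|wg|(p_*)\,|wh|(v)\,d\omega dudv.
\]
The map $(v,u)\mapsto(p_*,p)$ is a measure-preserving involution that preserves $\Phi\mu^{1/4}(u)\mu^{1/4}(p)$. By the Cauchy-Schwarz inequality, the integral is at most
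\begin{equation}\label{schur}
|wg|_{\tilde\nu}|wh|_{\tilde\nu},\qquad\tilde\nu(v)=\int\Phi\,\mu^{1/4}(u)\mu^{1/4}(p)\,d\omega du.
\end{equation}
Now $\mu^{1/4}(u)\mu^{1/4}(p)\lesssim\mu^{1/8}(u)e^{-|u-p|^2/32}$, and $|u-p|$ equals $|v-u|$ times $|\cos\theta|$, $|\sin\theta|$ or $1$. The exponential therefore has integral $O(\langle v-u\rangle^{-1})$ over $\mathbb S^2$, and \eqref{conv} gives $\tilde\nu\lesssim\nu/\lv$. If $\chi$ is the indicator function of $\{|v|<\ell\}$, it follows that
\begin{equation}\label{tail}
|\langle w^2(K-\chi K\chi)g,h\rangle|\lesssim\ell^{-1/2}|wg|_\nu|wh|_\nu.
\end{equation}

\emph{Compactness.} By \eqref{schur}, the part of $\chi K\chi$ coming from $|v-u|\leq\epsilon$ has norm $O(\epsilon^{3+\gamma})$ on $L^2_v$. On the remaining set, $\Phi\leq C_\epsilon|(v-u)\cdot\omega|$ by \eqref{cutoff}. For hard spheres, where $\Phi=|(v-u)\cdot\omega|$, each term of \eqref{K} is an integral operator with kernel $O(|v-v_*|^{-1})$; see \cite[Section 3.2]{Glassey}. By domination, the remaining part of $\chi K\chi$ is Hilbert-Schmidt. So $\chi K\chi$ is compact, and by \eqref{tail} so is $\nu^{-1/2}K\nu^{-1/2}$.

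The nonnegative operator $\nu^{-1/2}L\nu^{-1/2}$ is thus the identity minus a compact operator. Hence $\langle Lg,g\rangle\gtrsim\inf_{e\in\mathcal N}|g-e|_\nu^2\gtrsim|g^\perp|_\nu^2$, where the last step uses that $\bP$ is bounded for $|\cdot|_\nu$. This proves \eqref{L0}.

Finally, fix $\ell$ large in \eqref{tail}. For $|v|<\ell$ we have $w\sim\nu\sim1$. Approximating $\chi K\chi$ in norm by operators of finite rank, we find finitely many test functions $\varphi_i\in C_c^\infty$ with
\[
|\langle w^2Kh,h\rangle|\leq\tfrac14|wh|_\nu^2+C\sum_i|\langle h,\varphi_i\rangle|^2.
\]
For $h=\partial_\beta g$, integration by parts gives $|\langle h,\varphi_i\rangle|\lesssim|g|_\nu$. Together with \eqref{comm}, this proves \eqref{L1}. \qed

\subsection{The proof of Lemma \ref{macro}}

Let $a,b,\mathsf c,\Theta,\Omega$ be the integrals of $\mu^{1/2}(\hat f_++\hat f_-)$ against
\[
1,\qquad v,\qquad\tfrac13|v|^2-1,\qquad v\otimes v-\tfrac13|v|^2{\rm Id},\qquad v(|v|^2-5),
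\]
respectively. Let $\rho,J$ be the integrals of $\mu^{1/2}(\hat f_+-\hat f_-)$ against $1$ and $v$. Then $|\bP\hat f|_2\sim|(a,b,\mathsf c,\rho)|$ and $|(\Theta,\Omega,J)|\lesssim|\hat f^\perp|_\nu$. Put $\mathsf R=\lx|\hat f^\perp|_\nu+|\hat G|_2$ and
\begin{align*}
X_1&=(\Theta,\ \Omega,\ J),&V_1&=\big(i(\xi\otimes b+b\otimes\xi-\tfrac23\,\xi\cdot b\,{\rm Id}),\ 5i\xi\mathsf c,\ i\xi\rho-2\hat E\big),\\
X_2&=(b,\ \lx^{-1}\hat E),&V_2&=\big(i\xi(a+\mathsf c),\ -\lx^{-1}i\xi\times\hat B\big).
\end{align*}
Taking moments of \eqref{f}, and using \eqref{L0} and Amp\`ere's law, we find
\[
\partial_tX_l+V_l=O(\mathsf R)\quad(l=1,2),\qquad|\partial_t(a,\mathsf c,\rho)|\lesssim|\xi||b|+\mathsf R.
\]
By \eqref{gauss}, $|i\xi\rho-2\hat E|^2=(|\xi|^2+4)|\rho|^2+4|\hat E|^2$ and $|\xi\times\hat B|=|\xi||\hat B|$. The first entry of $V_1$ has squared norm at least $2|\xi|^2|b|^2$. So, with $H^2=|V_1|^2+|V_2|^2$,
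\[
|V_1|^2\gtrsim|\xi|^2|(b,\mathsf c,\rho)|^2+|\hat E|^2,\qquad H^2\gtrsim|\xi|^2|\bP\hat f|_2^2+|\hat E|^2+\lx^{-2}|\xi|^2|\hat B|^2.
\]
Let $(\cdot\,|\,\cdot)$ denote the real part of the Hermitian product. Then
\[
\partial_t(X_l|V_l)+\tfrac12|V_l|^2\leq C\mathsf R^2+|(X_l|\partial_tV_l)|.
\]
The equations above and Maxwell's equations give $|\partial_tV_1|\lesssim\lx(H+\mathsf R)$. Hence $|(X_1|\partial_tV_1)|\lesssim\mathsf R(H+\mathsf R)$. They also give
\[
|(X_2|\partial_tV_2)|\lesssim|\xi||b|(|\xi||b|+\mathsf R)+|\hat E|^2\lesssim|V_1|^2+\mathsf R^2.
\]
For small $\eta>0$, the function $I=\lx^{-2}\{(X_1|V_1)+\eta(X_2|V_2)\}$ therefore satisfies $\partial_tI+c\lx^{-2}H^2\leq C\lx^{-2}\mathsf R^2$ and $|I|\lesssim|\hat U|_2^2$. \qed

\subsection{The proof of Lemma \ref{local}}

We work on $[0,T+1]$, and constants may now depend on $T$. Thus $m\sim1$, $\lambda\sim\lv^2$ and $\delta\lesssim\|[E,B]\|_{H^N}$.

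\emph{Energy identities.} Let $[E,B]\in L^\infty_tH^4$. The characteristic flows of $\partial_t+v\cdot\nabla_x\pm(E+v\times B)\cdot\nabla_v$ preserve Lebesgue measure and change $|v|$ by a bounded amount. Suppose that this operator maps $y$ to $S$, where $\lv y$ and $\lv^{-1}S$ lie in $L^2_{t,x,v}$. Along the flow the equation reads $\partial_ty=S$. Hence $y\in C_tL^2$ and $\frac d{dt}\|y\|^2=2(S,y)$. This justifies the kinetic energy identities above and below, including those of top order.

\emph{The iteration.} We use the positivity-preserving scheme of \cite{Guo-VMB}. Start from $U^0=0$. Let $U^{n+1}$ take the given data at $t_0$, with $[E^{n+1},B^{n+1}]$ solving the two Maxwell evolution equations with the current of $f^n$, and with
\[
\{\partial_t+v\cdot\nabla_x\pm(E^n+v\times B^n)\cdot\nabla_v\}F^{n+1}_\pm+Q_{loss}(F_\pm^{n+1},\bar F^n)=Q_{gain}(F_\pm^n,\bar F^n).
\]
This linear equation is solved along characteristics, and $F^n_\pm\geq0$ implies $F^{n+1}_\pm\geq0$. If $\cF^n$ denotes $\cF$ with the field $[E^n,B^n]$, the equation reads
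\[
(\partial_t+v\cdot\nabla_x-\cF^n+\nu)f^{n+1}+\Gamma_{loss}(f^{n+1},f^n)=E^n\cdot v\mu^{1/2}q_1+Kf^n+\Gamma_{gain}(f^n,f^n).
\]
Let $\cA^n$ be the value of $\cA$ at $U^n$, and estimate $\tn{f^{n+1}}_N^2$ as in Lemma \ref{weighted}. The term $\partial_tw$ alone now gives the dissipation $c\tn{f^{n+1}}_{N,\lambda}^2$. Since $m\sim1$, the transport and force terms lose at most one power of $\lv$. They are therefore bounded by $C(1+\sqrt{\cA^n})\tn{f^{n+1}}_N\tn{f^{n+1}}_{N,\lambda}$. The collision terms, including $\nu$ and $K$, are bounded by \eqref{Gam} and \eqref{prod1}. Adding the $H^N$ estimate for Maxwell's equations, we get
\[
\frac d{dt}\cA^{n+1}+c\tn{f^{n+1}}_{N,\lambda}^2\leq C(1+\cA^n)(\cA^n+\cA^{n+1}).
\]
This linear estimate is first applied with smooth coefficients and with smooth, compactly supported data and source, for which the solution is smooth and compactly supported. It extends to the general case by approximation. By induction, $\cA^n\leq A_0+1$ and $\int\tn{f^n}_{N,\lambda}^2\,dt\leq C$ on $[t_0,t_0+T_*]$, where $T_*\leq1$ depends only on $T$ and $A_0$.

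\emph{Convergence and uniqueness.} Let
\[
d_n=\|\phi(f^{n+1}-f^n)\|^2+\|[E^{n+1}-E^n,B^{n+1}-B^n]\|^2.
\]
The quantities $|\phi f^n|_2$, $|\phi\nabla_vf^n|_2$ and $|f^n|_\infty$ are bounded uniformly in $n,t,x$. Subtract consecutive equations. In the collision terms use \eqref{Gam} with $w=\phi$, taking the difference as $g$. In the force terms, absorb the factor $\lv$ by the dissipation from $\partial_t\phi$. This gives $d_n'\leq C(d_n+d_{n-1})$ and $d_n(t_0)=0$ for $n\geq1$, so $d_n\leq C^{n+1}/n!$.

Hence $U^n$ converges to a solution of \eqref{f} with $F_\pm\geq0$ and with the same bounds. The constraints \eqref{gauss} persist by conservation of charge. The same difference estimate, with $q$ replaced by $\min\{q,q'\}$, applies to any two solutions in the class of Theorem \ref{global} and proves uniqueness.

\emph{Continuity.} The first step gives $\wab\pab f\in C_tL^2$, and Duhamel's formula for Maxwell's equations gives $[E,B]\in C_tH^N$. Finally, $\Lambda^{-\varrho}G\in L^\infty_tL^2$ by \eqref{B} and the embeddings used for \eqref{G1}. The energy identity at fixed $\xi$ gives
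\[
\sup_t|\hat U(t,\xi)|_2\leq|\hat U(t_0,\xi)|_2+\int_{t_0}^{t_0+T_*}|\hat G(t,\xi)|_2\,dt.
\]
So $\Lambda^{-\varrho}U\in C_tL^2$ by dominated convergence. \qed

\begin{thebibliography}{99}

\bibitem{Duan} R.-J. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{31} (2014), 751--778.

\bibitem{DLYZ} R.-J. Duan, Y.-J. Lei, T. Yang and H.-J. Zhao, The Vlasov-Maxwell-Boltzmann system near Maxwellians in the whole space with very soft potentials. \emph{Comm. Math. Phys.} \textbf{351} (2017), 95--153. Theorem numbers refer to arXiv:1411.5150.

\bibitem{DLiuYZ} R.-J. Duan, S.-Q. Liu, T. Yang and H.-J. Zhao, Stability of the nonrelativistic Vlasov-Maxwell-Boltzmann system for angular non-cutoff potentials. \emph{Kinet. Relat. Models} \textbf{6} (2013), 159--204.

\bibitem{DS} R.-J. Duan and R. M. Strain, Optimal large-time behavior of the Vlasov-Maxwell-Boltzmann system in the whole space. \emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 1497--1546.

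\bibitem{DYZ} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials. \emph{Math. Models Methods Appl. Sci.} \textbf{23} (2013), 979--1028.

\bibitem{Glassey} R. T. Glassey, \emph{The Cauchy Problem in Kinetic Theory}. SIAM, Philadelphia, 1996.

\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation II. In \emph{Rarefied Gas Dynamics}, Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{Guo-soft} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff. \emph{Arch. Ration. Mech. Anal.} \textbf{169} (2003), 305--353.

\bibitem{Guo-VMB} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians. \emph{Invent. Math.} \textbf{153} (2003), 593--630.

\bibitem{Guo-VPL} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box. \emph{J. Amer. Math. Soc.} \textbf{25} (2012), 759--812.

\bibitem{GW} Y. Guo and Y.-J. Wang, Decay of dissipative equations and negative Sobolev spaces. \emph{Comm. Partial Differential Equations} \textbf{37} (2012), 2165--2208.

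\bibitem{HK} T. Hosono and S. Kawashima, Decay property of regularity-loss type and application to some nonlinear hyperbolic-elliptic system. \emph{Math. Models Methods Appl. Sci.} \textbf{16} (2006), 1839--1859.

\bibitem{JL} N. Jiang and Y.-J. Lei, The incompressible Navier-Stokes-Fourier-Maxwell system limits of the Vlasov-Maxwell-Boltzmann system for soft potentials: the noncutoff cases and cutoff cases. arXiv:2308.12607.

\bibitem{Kawashima} S. Kawashima, The Boltzmann equation and thirteen moments. \emph{Japan J. Appl. Math.} \textbf{7} (1990), 301--320.

\bibitem{LXZ} S.-Q. Liu, Y. Xu and F.-J. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov-Maxwell-Boltzmann system. arXiv:2611.19239.

\bibitem{Schonbek} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations. \emph{Arch. Ration. Mech. Anal.} \textbf{88} (1985), 209--222.

\bibitem{Strain} R. M. Strain, The Vlasov-Maxwell-Boltzmann system in the whole space. \emph{Comm. Math. Phys.} \textbf{268} (2006), 543--567.

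\bibitem{Strain-soft} R. M. Strain, Optimal time decay of the non cut-off Boltzmann equation in the whole space. \emph{Kinet. Relat. Models} \textbf{5} (2012), 583--613.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian. \emph{Arch. Ration. Mech. Anal.} \textbf{187} (2008), 287--339.

\end{thebibliography}

\end{document}
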